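\documentclass[12pt]{article}

\usepackage[sf,bf,small,raggedright]{titlesec}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PROB}{\mathbb{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\inr}[1]{\left\langle #1 \right\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\lambdamax}{\lambda_{\max}}
\newcommand{\Nconf}{N_{\mathrm{conf}}}
\newcommand{\Nadv}{N_{\mathrm{adv}}}
\newcommand{\Ndel}{N_{\mathrm{del}}}
\newcommand{\Ntest}{N_{\mathrm{test}}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{An equivalence between high-confidence\\ and robust estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
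We consider an arbitrary estimation problem with independent, identically distributed observations and a metric loss. We prove that, up to universal constants, estimation with failure probability $\delta$ is exactly as hard as two other tasks taken together: estimation with probability $1/2$ after an adversary has corrupted $\log(1/\delta)$ observations, and testing between two balls. The adversary may even be restricted to deleting observations. For the mean of a heavy-tailed random vector, in any norm, the test is superfluous, so that high confidence and robustness are the same requirement. The proof is based on a new concentration inequality for random subsamples.
\end{abstract}

\section{Introduction}

This paper concerns the relation between two demands that one may place on an estimator: that it fail with very small probability, and that it withstand the corruption of part of the data.

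The best known example is the estimation of the mean $\mu$ of a random vector in $\R^d$ from $n$ independent observations. Assume only that the covariance matrix $\Sigma$ exists, and let $\lambdamax$ be its largest eigenvalue. Lugosi and Mendelson \cite{LM19} constructed, for $\log(2/\delta)\le cn$, an estimator whose Euclidean error satisfies
\begin{equation}\label{eq:lm}
\|\wh\mu-\mu\|\le C\left(\sqrt{\frac{\Tr(\Sigma)}{n}}+\sqrt{\frac{\lambdamax\log(2/\delta)}{n}}\right)
\end{equation}
with probability at least $1-\delta$. (Throughout, $c$ and $C$ are positive universal constants whose values may change from line to line.)

Now suppose instead that success with probability $1/2$ is enough, but that an adversary inspects the sample and replaces $k\le cn$ of its points. The optimal bound is then
\begin{equation}\label{eq:rob}
\|\wh\mu-\mu\|\le C\left(\sqrt{\frac{\Tr(\Sigma)}{n}}+\sqrt{\frac{\lambdamax\, k}{n}}\right),
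\end{equation}
see Lugosi and Mendelson \cite{LM21} and Diakonikolas, Kane, and Pensia \cite{DKP20}.

The substitution $k=\log(2/\delta)$ turns one bound into the other. The same pattern appears in the upper bounds for general norms \cite{LM19b,DL22b}, and it has received considerable attention. Prasad, Balakrishnan, and Ravikumar \cite{PBR19}, Depersin and Lecu\'e \cite{DL22}, and the authors of \cite{DKP20} showed that certain algorithms serve both purposes. Hopkins, Li, and Zhang \cite{HLZ20} reduced the two Euclidean problems to a common deterministic problem about point sets. These results explain why particular methods work in both settings. They do not compare the two \emph{optimal} errors, which for general norms may behave in intricate ways (see \cite{ACHLZ26} for recent work on $\ell_p$ norms). Nor do they apply to other estimation problems.

For a general problem, standard tools give two much weaker implications. By the blowing-up lemma \cite{Mar86}, an estimator that tolerates $C\sqrt{n\log(2/\delta)}$ corruptions fails with probability at most $\delta$. By a union bound over subsets of the sample, failure probability $\delta$ buys tolerance of about $\log(1/\delta)/\log n$ corruptions.

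Some gap between the two notions is real. For a normal sample, $k$ corruptions add an error of order $k/n$, while failure probability $e^{-k}$ costs $\sqrt{k/n}$. This discrepancy is already visible in a test between two values of the mean.

The main result of this paper is that such tests are the only source of discrepancy. For every family of distributions and every parameter with values in a metric space, the sample sizes needed for a given accuracy satisfy, up to universal constants,
\[
\begin{pmatrix}\text{estimation with}\\ \text{failure probability }\delta\end{pmatrix}
\approx
\begin{pmatrix}\text{estimation with}\\ \log(1/\delta)\text{ corruptions}\end{pmatrix}
+
\begin{pmatrix}\text{testing two balls}\\ \text{with error }\delta\end{pmatrix}.
\]
This remains true if the adversary can only delete points. For heavy-tailed mean estimation the last term may be dropped, whatever the norm. Some constant factors are unavoidable: Gupta, Hopkins, and Price \cite{GHP24} showed that the sharp constants of the two problems differ already in the plane. The statement is similar in spirit to the known connections between robustness and differential privacy \cite{GH22,AUZ23}, but it involves no dimension or entropy parameter.

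We also address the additive form of \eqref{eq:lm}, in which the error at constant confidence is added to Le Cam's two-point bound. Such a sum is always a lower bound, and Ma, Verchand, and Samworth \cite{MVS24} show that bounds of this type are attained in several examples. For real-valued linear functionals in convex models, the two-point term alone is sharp \cite{DoLi91,JN09}. We prove that the sum is attained, for every norm, in every convex model whose densities are bounded with respect to one of its members, and in every Gaussian location model with a convex constraint.

Section~\ref{sec:est} describes the estimators and states the results, and Section~\ref{sec:proof} contains the proofs. The last section discusses computation.

\section{The estimators}\label{sec:est}

Let $\cP$ be a family of distributions on a standard Borel space $\cX$, let $(E,\rho)$ be a separable metric space, and let $\theta:\cP\to E$ be the parameter of interest. The observations $X_1,X_2,\ldots$ are independent, with an unknown distribution $P\in\cP$. An estimator is a map $T:\cX^n\to E$. We write $B(a,r)$ for a closed ball and $[n]=\{1,\ldots,n\}$. A \emph{$k$-corruption} of a sequence is any sequence obtained from it by replacing at most $k$ entries and then reordering.

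We do not dwell on measurability. The projections of Borel sets that occur below are universally measurable, and choices of points of $E$ may be confined to a countable dense set at the cost of an arbitrarily small increase of the radii.

Fix $\delta\in(0,1/8]$ and put
\[
k=\lceil\log(1/\delta)\rceil .
\]
For $r>0$, each of the following quantities is the smallest $n\ge k$ with the stated property, or $\infty$ if there is none.
\begin{itemize}
\item $\Nconf(r)$: there is an estimator $T$ such that, for every $P\in\cP$, with probability at least $1-\delta$, $\rho(T(X_1,\ldots,X_n),\theta(P))\le r$.
\item $\Nadv(r)$: there is an estimator $T$ such that, for every $P\in\cP$, with probability at least $1/2$, $\rho(T(y),\theta(P))\le r$ for all $k$-corruptions $y$ of $(X_1,\ldots,X_n)$.
\item $\Ndel(r)$: the same, for all $y$ obtained by deleting $k$ entries from $(X_1,\ldots,X_{n+k})$.
\item $\Ntest(r)$: for all $s\ge r$ and $a,b\in E$ with $\rho(a,b)>4s$, there is a test of $\theta(P)\in B(a,s)$ against $\theta(P)\in B(b,s)$, based on $n$ observations, whose two error probabilities are at most $\delta$.
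\end{itemize}
All four are nonincreasing in $r$. For such functions we write $F\approx G$ if $F(Cr)\le C\,G(r)$ and $G(Cr)\le C\,F(r)$ for all $r$. The constant $C$ does not depend on $\delta$ or on the problem.

\begin{theorem}\label{thm:main}
For every estimation problem and every $\delta\in(0,1/8]$,
\[
\Nconf\ \approx\ \Nadv+\Ntest\ \approx\ \Ndel+\Ntest .
\]
\end{theorem}

The theorem does not evaluate these quantities. It says that an upper or a lower bound for one side is a bound for the other. The testing term is usually elementary, and for heavy-tailed means it disappears.

\begin{corollary}\label{cor:mean}
Let $\|\cdot\|$ be any norm on $\R^d$, let $K\subset\R^d$ be convex, and let $\Sigma$ be positive definite. Let $\cP$ consist of all distributions with mean in $K$ and covariance matrix at most $\Sigma$. For the estimation of the mean in the norm $\|\cdot\|$,
\[
\Nconf\approx\Nadv\approx\Ndel .
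\]
\end{corollary}

For other models, let $H^2(P,Q)=1-\int\sqrt{dP\,dQ}$ be the squared Hellinger distance, and set
\[
h(r)=\inf\left\{H^2(P,Q):\ P,Q\in\cP,\ \rho(\theta(P),\theta(Q))>2r\right\},
\]
with $\inf\emptyset=1$.

\begin{corollary}\label{cor:convex}
Let $\cP$ be dominated by a $\sigma$-finite measure.
\begin{enumerate}
\item[(i)] If $\cP$ is convex, $E$ is a normed space, and $\theta$ is affine, then
\[
\Nconf\approx\Nadv+k/h\approx\Ndel+k/h .
\]
\item[(ii)] If $\cP$ is arbitrary and $P$ itself is estimated in the distance $H$, then for $r\le1$,
\[
\Nadv(Cr)\le C\Nconf(r)\qquad\text{and}\qquad \Nconf(Cr)\le C\left(\Ndel(r)+k/r^2\right).
\]
\end{enumerate}
\end{corollary}

Ben-David, Bie, Kamath, and Lechner \cite{BBKL23} showed that a learnable class of distributions need not be robustly learnable. Part (ii) identifies the missing property for the Hellinger distance. Up to constants, accuracy $r$ is possible with $nr^2$ corruptions if and only if it is possible with failure probability $e^{-nr^2}$.

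Theorem~\ref{thm:main} comes from two transformations of estimators. In describing them, $k$ may be any positive integer.

\subsection*{From confidence to robustness}

Let $T:\cX^n\to E$ and $N=2n+2k$. Let $\phi$ be a uniformly random injection of $[n]$ into $[N]$, and write $y_\phi=(y_{\phi(1)},\ldots,y_{\phi(n)})$ for $y\in\cX^N$. For $O\subset[N]$ and $a\in E$, define
\[
R(O,a)=\min\left\{t\ge0:\ \PROB_\phi\left\{\phi\text{ avoids }O\text{ and }\rho(T(y_\phi),a)>t\right\}\le\frac{4^{-k}}{3}\right\}.
\]
Minimize $R(O,a)$ over the sets $O$ of size $k$ and over the finitely many values $a$ taken by $T(y_\phi)$. Let $T^{\mathrm{rob}}(y)$ be the second component of a minimizer. Thus one discards $k$ points so as to make the estimates on the remaining subsamples nearly unanimous.

\begin{theorem}\label{thm:rob}
For every distribution $P$, every $\theta\in E$, and every $r\ge0$,
\begin{multline*}
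\PROB\left\{\rho(T^{\mathrm{rob}}(y),\theta)>3r\text{ for some $k$-corruption $y$ of }(X_1,\ldots,X_N)\right\}\\
\le 3\cdot4^k\ \PROB\left\{\rho(T(X_1,\ldots,X_n),\theta)>r\right\}.
\end{multline*}
\end{theorem}

The construction uses no information on $P$ or $r$. For instance, applied to any estimator that satisfies \eqref{eq:lm}, it produces one that satisfies \eqref{eq:rob}. Searching for a clean random subsample is an old idea \cite{FB81}, and our comparison of two large subsets on their intersection follows the resilience argument of \cite{SCV18}.

\subsection*{From deletions to confidence}

Again let $T:\cX^n\to E$ and $N=2n+2k$. Given $x\in\cX^N$, keep each entry independently with probability $1/2$ and apply $T$ to the first $n$ entries that are kept. (If fewer than $n$ are kept, return a fixed point of $E$.) Let $\pi_x$ be the distribution of the result.

\begin{theorem}\label{thm:list}
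Let $G\subset E$ be measurable. Suppose that, with probability at least $1/2$, $T(y)\in G$ for all $y$ obtained by deleting $k$ entries from $(X_1,\ldots,X_{n+k})$. Then
\[
\PROB\left\{\pi_{(X_1,\ldots,X_N)}(G)<2^{-k-1}\right\}\le 4\cdot2^{-k/4}.
\]
\end{theorem}

Hence, outside an event of probability $e^{-\Omega(k)}$, a list of $e^{O(k)}$ subsample estimates contains a good one. Pairwise tests on fresh data then select from the list. The logarithm of its length is of the same order as $\log(1/\delta)$, so the union bound costs only a constant factor. No metric is needed in Theorem~\ref{thm:list}, which therefore applies to any decision problem.

Deletions are much easier to handle than replacements, and a naive estimator often tolerates them. Consider the sample mean in an arbitrary norm. Let $m=n+k$ and $Y_i=X_i-\mu$, and suppose that $\E\inr{v,Y_1}^2\le\sigma^2$ for all $v$ in the dual unit ball. For $|O|=k$ and $t>0$,
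\[
\Big\|\sum_{i\in O}Y_i\Big\|\le kt+\sup_v\sum_{i\le m}(\inr{v,Y_i}-t)_+ .
\]
Each summand on the right has mean at most $\sigma^2/(4t)$. By symmetrization and contraction \cite{LT91} with random signs $\eps_i$, and by optimizing in $t$,
\[
\E\max_{|O|=k}\Big\|\sum_{i\in[m]\setminus O}Y_i\Big\|\le4\,\E\Big\|\sum_{i\le m}\eps_iY_i\Big\|+\sigma\sqrt{km}.
\]
Two balls are separated by a linear functional, so the univariate median-of-means gives $\Ntest(r)\le Ck(1+\sigma^2/r^2)$. When bounds on the two terms above are given, Theorem~\ref{thm:main} thus recovers \eqref{eq:lm}, \eqref{eq:rob}, and the general-norm bound of \cite{LM19b} from this one computation for the sample mean.

\subsection*{When the price of confidence is additive}

Let $N_0(r)$ be the smallest sample size with which some estimator has error at most $r$ with probability at least $1/2$, for all $P\in\cP$. In some models the statistician can simulate substitutes for the deleted points, and $N_0$ then takes the place of $\Ndel$.

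\begin{theorem}\label{thm:additive}
Suppose that one of the following holds.
\begin{enumerate}
\item[(a)] $\cP$ is convex, $E$ is a normed space, $\theta$ is affine, and there is $\nu\in\cP$ such that $P\le L\nu$ for all $P\in\cP$.
\item[(b)] $\cP=\{\mathcal N(\mu,I_d):\mu\in K\}$ for a convex set $K$, and $\mu$ is estimated in an arbitrary norm. In this case put $L=1$.
\end{enumerate}
Then, for all $r>0$,
\[
c\,\Nconf(CLr)\ \le\ N_0(r)+\frac{k}{h(r)}\ \le\ C\,\Nconf(r).
\]
\end{theorem}

Such a formula is false in general. Moreover, in Theorem~\ref{thm:main} it is essential that the adversary sees the sample. The following example shows both facts.

The parameter is a function $f:\{0,1\}^M\to\{0,1\}$, and $\rho$ is the discrete metric. An observation consists of a uniformly random pair $(i,b)\in[M]\times\{0,1\}$ and the restriction of $f$ to $\{u:u_i=b\}$. Each observation distinguishes two given parameters with probability at least $1/2$, so $\Ntest\le Ck$ and $h\ge1/2$. The sample determines $f$ once it contains both $(i,0)$ and $(i,1)$ for some $i$. By the birthday paradox, $C\sqrt M$ observations achieve this with probability $1/2$, even if their distribution is first conditioned on an arbitrary event of probability $9/10$. On the other hand, for $n\le M/2$ all $n$ indices are distinct with probability at least $e^{-n^2/M}$, and then some value of $f$ is unseen. Hence $\Nconf(r)\ge c\sqrt{Mk}$ for $r<1$ and $k\le M$.

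\section{Proofs}\label{sec:proof}

The idea behind Theorem~\ref{thm:list} is the following. A sample that is unlucky at level $e^{-k}$ may differ from every typical sample in about $\sqrt{Nk}$ positions. However, most of this difference is due to a slight excess of some values and a slight shortage of others. A mildly biased choice of a subsample can correct both. What it cannot correct is a severe shortage, and that accounts for only $O(k)$ points.

To make this precise, add a blank symbol $*$ to $\cX$, and let $P_*$ be the distribution on $\cX_*=\cX\cup\{*\}$ that equals $P$ or the point mass at $*$ with probability $1/2$ each. For $A\subset\cX_*^N$ and $z\in\cX_*^N$, let
\[
D(z,A)=\min\big\{|\{i:y_i\ne z_i\}|:\ y\in A,\ y_i=z_i\text{ whenever }z_i\ne*\big\},
\]
with $\min\emptyset=\infty$. This is the least number of entries that must be blanked out in a member of $A$ to obtain $z$. For $x\in\cX^N$ and $J\subset[N]$, let $x^J$ agree with $x$ on $J$ and be blank elsewhere. Put
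\[
U_A(x)=2^{-N}\sum_{J\subset[N]}2^{-D(x^J,A)}.
\]
The following inequality is our main tool.

\begin{lemma}\label{lem:thin}
For every distribution $P$, every $N$, and every measurable $A\subset\cX_*^N$,
\[
\E\left[U_A(X_1,\ldots,X_N)^{-1/4}\right]\le\frac1{P_*^N(A)}.
\]
\end{lemma}

The proof combines Talagrand's induction on the number of coordinates \cite{Tal95} with the negative exponents of reverse hypercontractivity \cite{Bor82,MOS13}. Reverse hypercontractivity was used as a substitute for the blowing-up lemma by Liu, van Handel, and Verd\'u \cite{LvHV20}. Its usual form resamples coordinates from $P$, which a statistician cannot do. In Lemma~\ref{lem:thin} coordinates are only discarded, and the term $D$ compensates for this.

\begin{proof}
We first check that
\begin{equation}\label{eq:pointwise}
\left(\frac{1+s^4}{2}\right)^{-1/4}\le\frac{3-s}{2}\qquad\text{for }0\le s\le 2^{1/4}.
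\end{equation}
This is equivalent to $(1+s^4)(3-s)^4\ge32$, and equality holds at $s=1$. The derivative of $(1+s^4)(3-s)^4$ has the sign of
\[
s^3(3-s)-(1+s^4)=(s-1)(1+s+s^2-2s^3).
\]
The last factor is positive on $[0,6/5]$, because $s^{-3}+s^{-2}+s^{-1}$ is decreasing and exceeds $2$ at $s=6/5$. Since $2^{1/4}<6/5$, the minimum is attained at $s=1$, which proves \eqref{eq:pointwise}.

For a nonnegative random variable $V$, write $[V]=(\E V^{-1/4})^{-4}$. This functional is monotone and positively homogeneous. By the reverse Minkowski inequality, $[V+V']\ge[V]+[V']$. The lemma states that $[U_A]\ge P_*^N(A)^4$.

We argue by induction on $N$, the case $N=0$ being trivial. We may assume that $P_*^N(A)>0$. For $w\in\cX_*$, let $A_w=\{y\in\cX_*^{N-1}:(y,w)\in A\}$ and $g(w)=P_*^{N-1}(A_w)^4$. The induction hypothesis is that $[U_{A_w}]\ge g(w)$.

Split the sum that defines $U_A$ according to whether $N\in J$. For $x\in\cX^{N-1}$ and $w\in\cX$ this gives
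\[
U_A(x,w)=\tfrac12U_{A_w}(x)+\tfrac12V(x),\qquad
V(x)=2^{-(N-1)}\sum_{J\subset[N-1]}2^{-D((x^J,*),A)}.
\]
A blank in the last position either was blank already or costs one deletion. Therefore $V\ge U_{A_*}$, and $V\ge U_{A_{w'}}/2$ for every $w'\in\cX$. It follows that
\[
[V]\ge\gamma:=\max\Big\{g(*),\ \tfrac12\sup_{w'\in\cX}g(w')\Big\}>0 .
\]
Integrating over the first $N-1$ coordinates, we obtain $[U_A(\cdot,w)]\ge(g(w)+\gamma)/2$.

Now let $S=(g(X_N)/\gamma)^{1/4}$, so that $0\le S\le2^{1/4}$, and let $m=\E(1+S)/2$. By \eqref{eq:pointwise} and the inequality $2-m\le1/m$,
\[
\E\,U_A^{-1/4}\le\gamma^{-1/4}\,\E\left(\frac{1+S^4}{2}\right)^{-1/4}\le\gamma^{-1/4}(2-m)\le\frac{1}{\gamma^{1/4}m}.
\]
Finally,
\[
\gamma^{1/4}m=\frac{\gamma^{1/4}+\E\,g(X_N)^{1/4}}{2}\ge\frac{g(*)^{1/4}+\E\,g(X_N)^{1/4}}{2}=P_*^N(A).\qedhere
\]
\end{proof}

\subsection*{Proof of Theorem \ref{thm:list}}

For $y\in\cX_*^N$, let $\bar y$ be the sequence of its non-blank entries. Let $A$ be the set of those $y$ for which $\bar y$ has at least $n+k$ terms and $T$ maps every subsequence of length $n$ of the first $n+k$ terms into $G$.

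Under $P_*^N$, the length of $\bar y$ is binomial with parameters $2(n+k)$ and $1/2$, so it is at least $n+k$ with probability at least $1/2$. Given the length, the terms are independent with distribution $P$. Hence $P_*^N(A)\ge1/4$. By Lemma~\ref{lem:thin} and Markov's inequality,
\[
\PROB\left\{U_A(X_1,\ldots,X_N)<2^{-k}\right\}\le4\cdot2^{-k/4}.
\]

Fix $x$ with $U_A(x)\ge2^{-k}$. The sets $J$ with $D(x^J,A)>k$ contribute at most $2^{-k-1}$ to $U_A(x)$. Thus $D(x^J,A)\le k$ for at least a fraction $2^{-k-1}$ of all sets $J$. For such a $J$, the sequence $(x_i)_{i\in J}$ is obtained by deleting at most $k$ terms from $\bar y$, for some $y\in A$. Its first $n$ terms then form a subsequence of the first $n+k$ terms of $\bar y$, and $T$ maps them into $G$. Therefore $\pi_x(G)\ge2^{-k-1}$. \qed

\subsection*{Proof of Theorem \ref{thm:rob}}

Put $\beta=4^{-k}/3$. The injection $\phi$ avoids any given set of at most $2k$ indices with probability at least
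\begin{equation}\label{eq:avoid}
\prod_{j=0}^{2k-1}\left(1-\frac{n}{N-j}\right)\ge4^{-k}=3\beta .
\end{equation}
For the uncorrupted sample $X=(X_1,\ldots,X_N)$, let $F=\PROB_\phi\{\rho(T(X_\phi),\theta)>r\}$. Then $\E F=\PROB\{\rho(T(X_1,\ldots,X_n),\theta)>r\}$. By Markov's inequality, it suffices to show that if $F\le\beta$, then $\rho(T^{\mathrm{rob}}(y),\theta)\le3r$ for every $k$-corruption $y$ of $X$.

Let $O_0$ be a set of $k$ positions of $y$ that contains the replaced entries. The injections that avoid $O_0$ correspond to distinct injections into the original sample, and so
\begin{equation}\label{eq:clean}
\PROB_\phi\left\{\phi\text{ avoids }O_0\text{ and }\rho(T(y_\phi),\theta)>r\right\}\le\beta .
\end{equation}
By \eqref{eq:avoid} and \eqref{eq:clean}, some value $a_0$ of $T(y_\phi)$ lies in $B(\theta,r)$, and $R(O_0,a_0)\le2r$. The minimizer $(\wh O,\wh a)$ therefore satisfies $R(\wh O,\wh a)\le2r$.

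By \eqref{eq:avoid}, the injections that avoid $O_0\cup\wh O$ have probability at least $3\beta$. Those among them with $\rho(T(y_\phi),\theta)>r$ have probability at most $\beta$, and so do those with $\rho(T(y_\phi),\wh a)>2r$. Any remaining injection shows that $\rho(\wh a,\theta)\le3r$. \qed

\subsection*{Proof of Theorem \ref{thm:main}}

From now on $k=\lceil\log(1/\delta)\rceil$. Since $\delta\le1/8$, we have $k\le\frac32\log(1/\delta)$. Also, if each of $\ell$ independent trials fails with probability at most $\delta$, then the probability that at least half of them fail is at most
\begin{equation}\label{eq:majority}
(4\delta)^{\ell/2}\le\delta^{\ell/6}.
\end{equation}
The selection step is a tournament in the manner of Le Cam \cite{LeC86} and Birg\'e \cite{Bir06}.

\begin{lemma}\label{lem:select}
Suppose that a probability measure $\pi$ on $E$ is computed from $n$ observations and that, for every $P\in\cP$, $\pi(B(\theta(P),r))\ge\delta^7$ with probability at least $1-\delta/2$. Then $\Nconf(10r)\le n+55\,\Ntest(r)$.
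\end{lemma}

\begin{proof}
Choose a maximal family of disjoint balls $B(a,r)$, each of $\pi$-measure at least $\delta^7$, and call their centers candidates. There are at most $\delta^{-7}$ of them. If $\pi(B(\theta(P),r))\ge\delta^7$, then by maximality some candidate $a_0$ is within $2r$ of $\theta(P)$.

Every two candidates $a,b$ with $\rho(a,b)>8r$ play one match. It is decided by the majority of $55$ independent tests of $B(a,2r)$ against $B(b,2r)$. All matches use the same $55\,\Ntest(r)$ fresh observations. Return any undefeated candidate, or an arbitrary point if there is none.

Condition on the first $n$ observations. By \eqref{eq:majority}, $a_0$ loses a match with probability at most $\delta^{-7}\delta^{9}\le\delta/2$. If it loses none, then an undefeated candidate exists, and every undefeated candidate is within $8r$ of $a_0$.
\end{proof}

The theorem follows from four inequalities.

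\smallskip\noindent\emph{Step 1: $\Ndel(r)\le\Nadv(r)$.} Every subsequence of length $n$ of $(X_1,\ldots,X_{n+k})$ is a $k$-corruption of $(X_1,\ldots,X_n)$.

\smallskip\noindent\emph{Step 2: $\Ntest(r)\le\Nconf(r)$.} Given an estimator $T$ of accuracy $r\le s$, decide in favor of $B(a,s)$ if and only if $\rho(T,a)\le2s$.

\smallskip\noindent\emph{Step 3: $\Nadv(9r)\le52\,\Nconf(r)$.} Let $n=\Nconf(r)$, and run the corresponding estimator on $25$ disjoint samples. As in \cite{NY83,HS16}, select the output that is the center of the smallest ball containing a majority of the outputs. If a majority lie in $B(\theta(P),r)$, this ball has radius at most $2r$ and contains one of them. By \eqref{eq:majority}, the selected output is within $3r$ of $\theta(P)$, except with probability $\delta^4$. Now apply Theorem~\ref{thm:rob}. The resulting estimator uses $50n+2k\le52n$ observations and has accuracy $9r$ on all $k$-corruptions, except with probability $3\cdot4^k\delta^4\le\delta$.

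\smallskip\noindent\emph{Step 4: $\Nconf(10r)\le192\,\Ndel(r)+55\,\Ntest(r)$.} Let $n=\Ndel(r)$, let $T$ be the corresponding estimator, and put $G=B(\theta(P),r)$. From a sample $X$ of $2n+2k\le4n$ observations, form the average $\pi'$ of $\pi_X$ and the point mass at $T(X_1,\ldots,X_n)$. That point lies in $G$ with probability at least $1/2$. Together with Theorem~\ref{thm:list}, this gives
\[
\PROB\left\{\pi'(G)<2^{-k-2}\right\}\le\min\left\{1/2,\ 4\cdot2^{-k/4}\right\}\le2^{-k/16}.
\]
Let $\pi$ be the average of $48$ independent copies of $\pi'$. Except with probability $2^{-3k}\le\delta/2$, we have $\pi(G)\ge2^{-k}/192\ge\delta^7$. Lemma~\ref{lem:select} completes the proof. \qed

\subsection*{Proof of Corollary \ref{cor:mean}}

It suffices to show that $\Ntest(r)\le C\Ndel(r)$. Let
\[
\Delta=\inf\left\{\|\Sigma^{-1/2}(\mu-\mu')\|_2:\ \mu,\mu'\in K,\ \|\mu-\mu'\|>2r\right\}.
\]
If there are no such pairs, one of the two hypotheses in each test is empty and $\Ntest(r)=k$. So assume that $0<\Delta<\infty$.

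Let $s\ge r$ and $\|a-b\|>4s$. The convex sets $K\cap B(a,s)$ and $K\cap B(b,s)$ are at distance at least $\Delta$ in the norm $\|\Sigma^{-1/2}\cdot\|_2$. Hence there is $v$ with $\inr{v,\Sigma v}=1$ such that $\inr{v,\mu-\mu'}\ge\Delta$ for all $\mu$ in the first set and $\mu'$ in the second. The variance of $\inr{v,X_1}$ is at most $1$. By Chebyshev's inequality, the mean of $\lceil32/\Delta^2\rceil$ values $\inr{v,X_i}$ has error less than $\Delta/2$ with probability at least $7/8$. A majority vote over $Ck$ such blocks gives
\begin{equation}\label{eq:momtest}
\Ntest(r)\le Ck\left(1+\Delta^{-2}\right).
\end{equation}

Since $\Ndel(r)\ge k$, it remains to treat $\Delta\le1/4$. Choose $\mu,\mu'\in K$ with $\|\mu-\mu'\|>2r$ and $\eps:=\|\Sigma^{-1/2}(\mu-\mu')\|_2^2\le4\Delta^2$. Let $P$ be the point mass at $\mu$. Let $P'$ put mass $1-\eps$ at $\mu$ and mass $\eps$ at $\mu+(\mu'-\mu)/\eps$. Its mean is $\mu'$, and its covariance matrix is at most $\eps^{-1}(\mu'-\mu)(\mu'-\mu)^T\preceq\Sigma$.

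Suppose that $n=\Ndel(r)$ satisfies $\eps(n+k)\le k/4$. Under $P'$, with probability at least $3/4$, at most $k$ of the $n+k$ observations differ from $\mu$, and the adversary can delete them. Then $T(\mu,\ldots,\mu)$ must be within $r$ of $\mu'$. By considering $P$, it must also be within $r$ of $\mu$, which is impossible. Hence $2n\ge n+k>k/(16\Delta^2)$, and \eqref{eq:momtest} gives the claim. \qed

\subsection*{Proof of Corollary \ref{cor:convex}}

We use two classical facts \cite[Chapter 16]{LeC86}. First, if two convex, dominated sets of distributions are at squared Hellinger distance at least $h$, then there is a test between them, based on $n$ observations, with both error probabilities at most $2e^{-nh}$. Second, the two error probabilities of any test of $P^n$ against $Q^n$ add up to at least $\frac12(1-H^2(P,Q))^{2n}$.

Let $n=\Nconf(r)$ and $\rho(\theta(P),\theta(Q))>2r$. The second fact gives $(1-H^2(P,Q))^{2n}\le4\delta$. If $H^2(P,Q)\le1/2$, it follows that $4nH^2(P,Q)\ge\log(1/(4\delta))\ge ck$. Otherwise $nH^2(P,Q)\ge k/2$, because $n\ge k$. Thus, in every problem,
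\begin{equation}\label{eq:lecam}
\Nconf(r)\ge ck/h(r).
\end{equation}
In case (i), the two hypotheses in the definition of $\Ntest(r)$ are convex and at squared Hellinger distance at least $h(r)$, so $\Ntest(r)\le Ck/h(r)$. In case (ii), they are contained in two Hellinger balls, which are convex and at distance at least $2r$, so $\Ntest(r)\le Ck/r^2$. Both claims now follow from Theorem~\ref{thm:main} and \eqref{eq:lecam}. \qed

\subsection*{Proof of Theorem \ref{thm:additive}}

The second inequality follows from \eqref{eq:lecam} and $N_0\le\Nconf$. For the first, note that $\Ntest(r)\le Ck/h(r)$. In case (a) this was just shown. In case (b) it follows from \eqref{eq:momtest} with $\Sigma=I_d$, since $h(r)=1-e^{-\Delta^2/8}$.

We use reverse hypercontractivity in the following form. Let $q<p<1$ and $f\ge0$. On a product probability space, let $S_\tau f$ be the expectation of $f$ after each coordinate is independently kept with probability $\tau$ and resampled otherwise. Then $\|S_\tau f\|_q\ge\|f\|_p$ whenever $\tau\le(1-p)/(1-q)$ \cite{MOS13}. On Gaussian space, the same holds for the Ornstein--Uhlenbeck operator $S_\tau$ with correlation $\tau$, whenever $\tau^2\le(1-p)/(1-q)$ \cite{Bor82}.

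Take $\tau=1/2$, $p=1/4$, and $q=-1/4$. In both settings, if $0\le f\le1$ and $\E f\ge1/2$, then $\E(S_{1/2}f)^{-1/4}\le2$. Since $(\delta/4)^4\ge\delta^7$, Markov's inequality gives
\begin{equation}\label{eq:rhc}
\PROB\left\{S_{1/2}f<\delta^7\right\}\le\delta/2 .
\end{equation}
Let $n=N_0(r)$, and let $T$ be the corresponding estimator.

In case (a), put $\alpha=1/(L+1)$. Independently for each $i\le n$, let $X_i'=X_i$ with probability $\alpha$, and otherwise draw $X_i'$ from $\nu$. Then $X'$ is an i.i.d.\ sample from $\alpha P+(1-\alpha)\nu\in\cP$. Hence, with probability at least $1/2$, the point
\[
W=\alpha^{-1}\big(T(X')-(1-\alpha)\theta(\nu)\big)
\]
lies in $G=B(\theta(P),(L+1)r)$. Let $\pi$ be the conditional distribution of $W$ given the data. It can be computed without knowing $P$.

For the analysis, write
\[
(1-\alpha)\nu=\alpha P+\alpha(L\nu-P).
\]
The last term is a nonnegative measure of mass $1-2\alpha$. So $X'$ may be generated in two stages. First, each coordinate is resampled from $P$ with probability $1/2$. Then each coordinate is replaced, with probability $1-2\alpha$, by a draw from the normalization of $L\nu-P$. Let $f(x)$ be the probability that $W\in G$ when the second stage starts from $x$. Then $\E f\ge1/2$ and $\pi(G)=S_{1/2}f(X)$. By \eqref{eq:rhc} and Lemma~\ref{lem:select},
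\[
\Nconf(10(L+1)r)\le N_0(r)+Ck/h(r).
\]

In case (b), the average of $4n$ observations is $\mu+Z/(2\sqrt n)$, where $Z$ is standard normal. Let $Z',Z_1,\ldots,Z_n$ be further independent standard normal vectors, and set
\[
X_i'=\mu+\frac{Z+\sqrt3\,Z'}{2\sqrt n}+Z_i-\frac1n\sum_{j=1}^nZ_j .
\]
This is an i.i.d.\ sample from $\mathcal N(\mu,I_d)$ that can be simulated from the data. Let $\pi$ be the conditional distribution of $T(X')$ given the data, and let $f(z)$ be the probability that $T(X')\in B(\mu,r)$ given that $(Z+\sqrt3Z')/2=z$. Then $\E f\ge1/2$ and $\pi(B(\mu,r))=S_{1/2}f(Z)$. As before, $\Nconf(10r)\le4N_0(r)+Ck/h(r)$. \qed

\section{Computational considerations}

The passage from deletions to confidence does not require the measure $\pi$ to be computed exactly. One may draw $O(k2^k)$ points from it and use them as the candidates in Lemma~\ref{lem:select}. Each draw is a single call to the original estimator. The whole procedure then uses a number of calls and of binary tests that is polynomial in $1/\delta$, and the same holds for Theorem~\ref{thm:additive}. In particular, efficiency is preserved when $\delta$ is polynomially small in the sample size.

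For exponentially small $\delta$ these procedures are not efficient. Neither is $T^{\mathrm{rob}}$, which searches over all sets of $k$ points. For the Euclidean mean, both \eqref{eq:lm} and \eqref{eq:rob} can be attained in polynomial time \cite{Hop20,DL22,DKP20}, but those algorithms rely on the spectral structure of that problem. We do not know for which problems the equivalence of Theorem~\ref{thm:main} persists when estimators must run in time polynomial in $n$ and $\log(1/\delta)$.

\begin{thebibliography}{99}\small

\bibitem{ACHLZ26} I. Aden-Ali, Y. Cherapanamjeri, M. M. H{\o}gsgaard, K. G. Larsen, and N. Zhivotovskiy. Phase transitions in heavy-tailed mean estimation under $\ell_p$ norms. arXiv:2611.20176, 2026.

\bibitem{AUZ23} H. Asi, J. Ullman, and L. Zakynthinou. From robustness to privacy and back. \emph{ICML}, 2023.

\bibitem{BBKL23} S. Ben-David, A. Bie, G. Kamath, and T. Lechner. Distribution learnability and robustness. \emph{NeurIPS}, 2023.

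\bibitem{Bir06} L. Birg\'e. Model selection via testing: an alternative to (penalized) maximum likelihood estimators. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.}, 42, 2006.

\bibitem{Bor82} C. Borell. Positivity improving operators and hypercontractivity. \emph{Math. Z.}, 180, 1982.

\bibitem{DL22} J. Depersin and G. Lecu\'e. Robust sub-Gaussian estimation of a mean vector in nearly linear time. \emph{Ann. Statist.}, 50, 2022.

\bibitem{DL22b} J. Depersin and G. Lecu\'e. Optimal robust mean and location estimation via convex programs with respect to any pseudo-norms. \emph{Probab. Theory Related Fields}, 183, 2022.

\bibitem{DKP20} I. Diakonikolas, D. M. Kane, and A. Pensia. Outlier robust mean estimation with subgaussian rates via stability. \emph{NeurIPS}, 2020.

\bibitem{DoLi91} D. L. Donoho and R. C. Liu. Geometrizing rates of convergence, II. \emph{Ann. Statist.}, 19, 1991.

\bibitem{FB81} M. A. Fischler and R. C. Bolles. Random sample consensus. \emph{Comm. ACM}, 24, 1981.

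\bibitem{GH22} K. Georgiev and S. B. Hopkins. Privacy induces robustness: information-computation gaps and sparse mean estimation. \emph{NeurIPS}, 2022.

\bibitem{GHP24} S. Gupta, S. B. Hopkins, and E. Price. Beyond Catoni: sharper rates for heavy-tailed and robust mean estimation. \emph{COLT}, 2024.

\bibitem{Hop20} S. B. Hopkins. Mean estimation with sub-Gaussian rates in polynomial time. \emph{Ann. Statist.}, 48, 2020.

\bibitem{HLZ20} S. B. Hopkins, J. Li, and F. Zhang. Robust and heavy-tailed mean estimation made simple, via regret minimization. \emph{NeurIPS}, 2020.

\bibitem{HS16} D. Hsu and S. Sabato. Loss minimization and parameter estimation with heavy tails. \emph{J. Mach. Learn. Res.}, 17, 2016.

\bibitem{JN09} A. Juditsky and A. Nemirovski. Nonparametric estimation by convex programming. \emph{Ann. Statist.}, 37, 2009.

\bibitem{LeC86} L. Le Cam. \emph{Asymptotic Methods in Statistical Decision Theory}. Springer, 1986.

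\bibitem{LT91} M. Ledoux and M. Talagrand. \emph{Probability in Banach Spaces}. Springer, 1991.

\bibitem{LvHV20} J. Liu, R. van Handel, and S. Verd\'u. Second-order converses via reverse hypercontractivity. \emph{Math. Stat. Learn.}, 2, 2019.

\bibitem{LM19} G. Lugosi and S. Mendelson. Sub-Gaussian estimators of the mean of a random vector. \emph{Ann. Statist.}, 47, 2019.

\bibitem{LM19b} G. Lugosi and S. Mendelson. Near-optimal mean estimators with respect to general norms. \emph{Probab. Theory Related Fields}, 175, 2019.

\bibitem{LM21} G. Lugosi and S. Mendelson. Robust multivariate mean estimation: the optimality of trimmed mean. \emph{Ann. Statist.}, 49, 2021.

\bibitem{MVS24} T. Ma, K. A. Verchand, and R. J. Samworth. High-probability minimax lower bounds. arXiv:2406.13447, 2024.

\bibitem{Mar86} K. Marton. A simple proof of the blowing-up lemma. \emph{IEEE Trans. Inform. Theory}, 32, 1986.

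\bibitem{MOS13} E. Mossel, K. Oleszkiewicz, and A. Sen. On reverse hypercontractivity. \emph{Geom. Funct. Anal.}, 23, 2013.

\bibitem{NY83} A. S. Nemirovsky and D. B. Yudin. \emph{Problem Complexity and Method Efficiency in Optimization}. Wiley, 1983.

\bibitem{PBR19} A. Prasad, S. Balakrishnan, and P. Ravikumar. A unified approach to robust mean estimation. arXiv:1907.00927, 2019.

\bibitem{SCV18} J. Steinhardt, M. Charikar, and G. Valiant. Resilience: a criterion for learning in the presence of arbitrary outliers. \emph{ITCS}, 2018.

\bibitem{Tal95} M. Talagrand. Concentration of measure and isoperimetric inequalities in product spaces. \emph{Publ. Math. IH\'ES}, 81, 1995.

\end{thebibliography}

\end{document}
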